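\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{M\arabic{hypothesis}}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\yy}{\langle y\rangle}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Conditioned local limit theorems: a short proof]{A short proof of the conditioned local limit theorems for random walks on finite Markov chains}
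\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a centred non-lattice walk $S_n=f(X_1)+\dots+f(X_n)$ driven by a finite Markov chain, and let $\tau_y$ be the exit time of $y+S_n$ from the positive half-line. Grama, Lauvergnat and Le Page found the asymptotics of $\PP_x(y+S_n\in[z,z+a],\,\tau_y>n)$, at order $n^{-1}$ uniformly in $z$ and at order $n^{-3/2}$ for fixed $z$, and those of $\PP_x(\tau_y=n)$. We give a short self-contained proof of all their theorems under the same hypotheses. It rests on an estimate for the sine transform of the killed walk and on an exact time reversal identity. It uses no Brownian coupling, no Wiener--Hopf factorization and no previously known limit theorem for the walk.
\end{abstract}

\maketitle

\section{Introduction}

Let $(S_n)_{n\geq0}$ be a centred random walk on the real line, and let $\tau_y$ be the first $n\geq1$ with $y+S_n\leq0$. A conditioned local limit theorem describes the probability that $\tau_y>n$ and that $y+S_n$ lies in a given bounded interval. For independent increments, such counterparts of Stone's theorem \cite{Stone} are due to Caravenna \cite{Car} and to Vatutin and Wachtel \cite{VW}. Denisov and Wachtel \cite{DW} showed, for lattice walks in cones, how to deduce them from a conditioned integral limit theorem.

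For walks $S_n=f(X_1)+\dots+f(X_n)$ on a finite Markov chain, early results were obtained by factorization, under restrictive assumptions, by Presman \cite{Pres}. The general centred non-lattice case was settled by Grama, Lauvergnat and Le Page \cite{GLL}. They proved that, uniformly in $z\geq0$,
\begin{equation}\label{intro1}
\PP_x\left(y+S_n\in[z,z+a],\,\tau_y>n\right)=\frac{2aV(x,y)}{\sqrt{2\pi}\sigma^2n}\,\varphi_+\Big(\frac z{\sigma\sqrt n}\Big)+o\Big(\frac1n\Big),
\end{equation}
and that, for fixed $z\geq0$,
\begin{equation}\label{intro2}
n^{3/2}\,\PP_x\left(y+S_n\in[z,z+a],\,\tau_y>n\right)\longrightarrow\frac{2V(x,y)}{\sqrt{2\pi}\sigma^3}\int_z^{z+a}\sum_{x'}\nu(x')V^*(x',w)\dd w.
\end{equation}
Here $\varphi_+$ is the Rayleigh density, $\nu$ is the invariant law, and $V$, $V^*$ are the harmonic functions of the killed walk and of its dual.

The proof in \cite{GLL} takes as input the conditioned integral theorem of \cite{GLL18} and the Brownian coupling of \cite{GLP}. To reach \eqref{intro1}, it proves an ordinary local theorem with remainder, applies it to the last $\lfloor\varepsilon^3n\rfloor$ steps, and bounds three kinds of late exit. To reach \eqref{intro2}, it cuts $[z,z+a]$ into small pieces, reverses time approximately on each piece, and passes to the limit in Riemann sums. The later proofs for dependent walks that we know of \cite{GQX,GQX2,GX,PePh} also go through a conditioned integral theorem and an ordinary local theorem.

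Our proof replaces these steps by two observations. First, the law of the killed walk lives on $(0,\infty)$, so it is determined by the sine transform $\E_x(\sin(t(y+S_n));\,\tau_y>n)$. The Markov property at time $\tau_y$ shows directly that this transform is close in $L^1$, on every compact set, to $V(x,y)\,te^{-n\sigma^2t^2/2}$. Fourier inversion then gives \eqref{intro1}. Second, time can be reversed exactly, even for a non-lattice walk. Once the last $m$ states are fixed, the positions at time $n-m$ from which the walk survives and ends in $[z,z+a]$ form an \emph{interval} of length at most $a$. Applying \eqref{intro1} to this interval, and the sine transform estimate to the dual walk, gives \eqref{intro2}.

The closest earlier work is the Berry--Esseen inequality of Denisov, Tarasov and Wachtel \cite{DTW1,DTW2} for conditioned walks with independent increments. They subtract the reflected law, decompose at the exit time, and combine the bound $\PP(\tau_y=n)=O(n^{-3/2})$ with an estimate on the time increments of the free walk. This idea is theirs. Lemma \ref{sine} is a version of it on the Fourier side, and we also use their smoothing kernel. For independent integer increments, the exit time decomposition gives local expansions, starting from known asymptotics near the boundary \cite{DTW3,Tar}. According to \cite{Tar}, Green and Sawhney have adapted the argument of \cite{DTW1,DTW2} to a local estimate for one particular walk. The idea of reversing the second half of the path comes from \cite{DW,GLL}, and duality formulas integrated over the starting level appear in \cite{GQX}.

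What we add is the $L^1$ estimate for the sine transform, which handles Markov dependence and gives local accuracy under the bare non-lattice hypothesis, and its combination with the reversal identity for a fixed starting point (Lemma \ref{reversal}). The other tools are classical: the spectral method \cite{Nag,GH}, Gordin's martingale \cite{Gor}, Esseen's concentration argument \cite{Ess} and the gambler's ruin argument. We prove what we need of them. We take for granted only the Perron--Frobenius theorem, the perturbation of a simple eigenvalue of a matrix, optional stopping and Fourier inversion.

The paper is organized in the following way.
\begin{itemize}
\item Section \ref{sec-results}: hypotheses and statements.
\item Sections \ref{sec-dual} and \ref{sec-op}: the reversal identity, and Fourier estimates for the free walk.
\item Section \ref{sec-aux}: upper bounds of orders $n^{-1}$ and $n^{-3/2}$.
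\item Sections \ref{sec-A}, \ref{sec-B} and \ref{sec-CD}: proofs of the theorems.
\item Section \ref{sec-app}: the martingale facts stated in Proposition \ref{prelim}.
\end{itemize}

Throughout, $c$ is a positive constant which depends only on the chain and on $f$, and which may change from line to line. The same goes for the constants implied by $O(\cdot)$. Any further dependence is shown by a subscript. We write $\yy=1+\max(y,0)$ and $\E(Z;A)=\E(Z\one_A)$. Intervals may be open, closed or half-open, and $\abs I$ is the length of $I$.

\section{Notations and results}\label{sec-results}

Let $(X_n)_{n\geq0}$ be a Markov chain on a finite set $\X$, with transition matrix $\bP$ and with law $\PP_x$ when $X_0=x$. Given $f:\X\to\R$ and $y\in\R$, put
\[
S_n=\sum_{k=1}^nf(X_k),\qquad Y_n=y+S_n,\qquad \tau_y=\inf\{n\geq1:Y_n\leq0\}.
\]
A \emph{cycle} is a sequence $x_0,\dots,x_n$ with $\bP(x_0,x_1)\cdots\bP(x_{n-1},x_n)\bP(x_n,x_0)>0$. The following hypotheses are those of \cite{GLL}, and are assumed in every statement below.

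\begin{hypothesis}\label{M1}
Some power of $\bP$ has only positive entries.
\end{hypothesis}

By the Perron--Frobenius theorem, $1$ is then a simple eigenvalue of $\bP$, all other eigenvalues have modulus less than $1$, and the invariant probability $\nu$ charges every state. In particular $\bP^ng\to\nu(g)$ geometrically fast for every function $g$ on $\X$.

\begin{hypothesis}\label{M2}
$\nu(f)=0$.
\end{hypothesis}

\begin{hypothesis}\label{M3}
There is no pair $(\theta,\beta)\in\R^2$ such that $f(x_0)+\dots+f(x_n)-(n+1)\theta\in\beta\mathbb Z$ for all cycles $x_0,\dots,x_n$.
\end{hypothesis}

Define
\[
\Theta=\sum_{k\geq1}\bP^kf,\qquad M(x,y)=y+\Theta(x),\qquad\sigma^2=\nu(f^2)+2\nu(f\Theta).
\]
Since $\bP(f+\Theta)=\Theta$, the sequence $M(X_n,Y_n)$ is a martingale. The next proposition is derived from this fact in Section \ref{sec-app}.

\begin{proposition}\label{prelim}
We have $\sigma^2>0$ and, for all $x\in\X$, $y\in\R$ and $n\geq1$,
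\begin{equation}\label{survival}
\PP_x(\tau_y>n)\leq c\yy/\sqrt n.
\end{equation}
The limit $V(x,y)=\lim_n\E_x(Y_n;\,\tau_y>n)$ exists, lies in $[0,c\yy]$, and satisfies
\begin{align}
V(x,y)&=M(x,y)-\E_xM(X_{\tau_y},Y_{\tau_y}),\label{Vformula}\\
V(x,y)&=\E_x\left(V(X_1,Y_1);\,\tau_y>1\right).\label{harmonic}
\end{align}
It coincides with the function $V$ of \cite{GLL}.
\end{proposition}

Let $\varphi_+(t)=te^{-t^2/2}$ for $t\geq0$, and put
\[
\kappa=\frac2{\sqrt{2\pi}\,\sigma^3}.
\]
The first theorem is a quantitative form of \eqref{intro1}.

\begin{theorem}\label{thmA}
For all $\psi:\X\to\R$, $x\in\X$, $y\in\R$, $z\geq0$, $a>0$, $\delta\in(0,1]$ and $n\geq2$,
\begin{multline*}
n\abs{\E_x\left(\psi(X_n);\,Y_n\in[z,z+a],\,\tau_y>n\right)-\frac{2a\nu(\psi)V(x,y)}{\sqrt{2\pi}\sigma^2n}\,\varphi_+\Big(\frac z{\sigma\sqrt n}\Big)}\\
\leq\norm\psi_\infty\yy\Big(c\delta+c_\delta(1+a^2)\yy\frac{\log n}{\sqrt n}\Big).
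\end{multline*}
\end{theorem}

Taking $\delta=\sqrt\varepsilon$ with $\varepsilon\in(0,1/4)$ gives \cite[Theorem 2.4]{GLL}, with $n^{-1/2}\log n$ in place of the larger remainder $n^{-\varepsilon}$.

The dual chain $(X_n^*)_{n\geq0}$ has transition matrix $\bP^*(x,x')=\nu(x')\bP(x',x)/\nu(x)$. Its law is $\PP_x^*$ when it starts at $x$, and $\PP^*_\nu$ when it is stationary. Set
\[
S_n^*=-\sum_{k=1}^nf(X_k^*),\qquad\tau_z^*=\inf\{n\geq1:z+S_n^*\leq0\}.
\]
The matrix $\bP^*$ is the adjoint of $\bP$ in $L^2(\nu)$, and its cycles are those of $\bP$ read backwards. Hence $(\bP^*,-f)$ satisfies \ref{M1}--\ref{M3} with the same $\nu$ and $\sigma$, and everything we prove applies to the dual walk. Let $V^*$ be the function that Proposition \ref{prelim} attaches to it.

\begin{theorem}\label{thmB}
Let $\psi:\X\to\R_+$, $x\in\X$, $y\in\R$, $z\geq0$ and $a>0$.
\begin{enumerate}
\item[1.] We have
\begin{multline*}
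\lim_{n\to\infty}n^{3/2}\,\E_x\left(\psi(X_n);\,Y_n\in[z,z+a],\,\tau_y>n\right)\\
=\kappa V(x,y)\int_z^{z+a}\E_\nu^*\left(\psi(X_1^*)V^*(X_1^*,w+S_1^*);\,\tau_w^*>1\right)\dd w.
\end{multline*}
\item[2.] For every $n\geq1$,
\[
\E_x\left(\psi(X_n);\,Y_n\in[z,z+a],\,\tau_y>n\right)\leq c\norm\psi_\infty\frac{(1+a)(1+z+a)\yy}{n^{3/2}}.
\]
\end{enumerate}
\end{theorem}

Since $(1+a)(1+z+a)\leq4(1+a^3)(1+z)$, this contains \cite[Theorem 2.5]{GLL}. For $\psi=1$, the dual form of \eqref{harmonic} turns the first point into \eqref{intro2}. The last two statements are \cite[Theorems 2.7 and 2.8]{GLL}. We write $\E_{x,\nu}$ for the expectation under $\PP_x\otimes\PP_\nu^*$.

\begin{theorem}\label{thmC}
Let $l,m\geq1$. Let $g:\X^{l+m}\times\R_+\to\R_+$ be continuous in its last variable $z$, with $(1+z)^{2+\varepsilon}g$ bounded for some $\varepsilon>0$. Then, for all $x\in\X$ and $y\in\R$,
\begin{align*}
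\lim_{n\to\infty}&n^{3/2}\,\E_x\left(g(X_1,\dots,X_l,X_{n-m+1},\dots,X_n,Y_n);\,\tau_y>n\right)\\
&=\kappa\int_0^\infty\E_{x,\nu}\big(g(X_1,\dots,X_l,X_m^*,\dots,X_1^*,z)\\
&\hspace{3.5cm}\times V(X_l,Y_l)V^*(X_m^*,z+S_m^*);\,\tau_y>l,\,\tau_z^*>m\big)\dd z.
\end{align*}
\end{theorem}

\begin{theorem}\label{thmD}
For all $x\in\X$ and $y\in\R$,
\[
\lim_{n\to\infty}n^{3/2}\,\PP_x(\tau_y=n)=\kappa V(x,y)\int_0^\infty\E_\nu^*\left(V^*(X_1^*,z);\,S_1^*\geq z\right)\dd z.
\]
\end{theorem}

In the proofs, $x,x'\in\X$ and $y\in\R$ are arbitrary. Leaving the starting point $(x,y)$ implicit, we describe the killed walk by the measures
\[
\mu_n(x',B)=\frac1{\nu(x')}\,\PP_x\left(X_n=x',\,Y_n\in B,\,\tau_y>n\right),\qquad n\geq1.
\]
They are carried by $(0,\infty)$, so the point $0$ can always be removed from a target interval.

\section{The dual Markov chain}\label{sec-dual}

For an interval $I\subset(0,\infty)$ and $m\geq1$, define the random interval
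\[
I_m=\{z\in I:\tau_z^*>m\}=I\cap\Big(-\min_{1\leq j\leq m}S_j^*,\ \infty\Big).
\]
Its translate $S_m^*+I_m$ is an interval in $(0,\infty)$ of length at most $\abs I$. If $I_m$ is not empty, then $\tau^*_{\sup I}>m$. So, by \eqref{survival} for the dual walk,
\begin{equation}\label{nonempty}
\PP_\nu^*(I_m\neq\emptyset)\leq c(1+\sup I)/\sqrt m.
\end{equation}

\begin{lemma}[Reversal]\label{reversal}
Let $n=k+m$ with $k,m\geq1$. For any $G:\X^m\to\R$ and any interval $I\subset(0,\infty)$,
\[
\E_x\left(G(X_n,\dots,X_{k+1});\,Y_n\in I,\,\tau_y>n\right)=\E_\nu^*\left(G(X_1^*,\dots,X_m^*)\,\mu_k(X_{m+1}^*,S_m^*+I_m)\right).
\]
\end{lemma}

\begin{proof}
Fix $x_1,\dots,x_{m+1}\in\X$. Put $d_j=-f(x_1)-\dots-f(x_j)$ and $J=I\cap(-\min_{1\leq j\leq m}d_j,\infty)$. On the event $F=\{X_n=x_1,\dots,X_k=x_{m+1}\}$ we have $Y_{n-j}=Y_n+d_j$ for $1\leq j\leq m$. Therefore
\[
F\cap\{Y_n\in I,\,\tau_y>n\}=F\cap\{Y_n\in J,\,\tau_y>k\}=F\cap\{Y_k\in d_m+J,\,\tau_y>k\}.
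\]
By the Markov property at time $k$, the probability of this event is $\mu_k(x_{m+1},d_m+J)$ times
\[
\nu(x_{m+1})\bP(x_{m+1},x_m)\cdots\bP(x_2,x_1)=\PP_\nu^*(X_1^*=x_1,\dots,X_{m+1}^*=x_{m+1}).
\]
Multiply by $G(x_1,\dots,x_m)$ and sum over $x_1,\dots,x_{m+1}$.
\end{proof}

\section{The perturbed operator}\label{sec-op}

For $t\in\R$ let $\bP_t(x,x')=\bP(x,x')e^{itf(x')}$, so that $\bP_t^n(x,x')=\E_x(e^{itS_n};\,X_n=x')$. Errors will be measured with the weight $\rho_n(t)=e^{-(n+1)\sigma^2t^2/8}$, which satisfies
\begin{equation}\label{moments}
\int_\R\abs t^p\rho_n(t)\dd t=c_p(n+1)^{-(p+1)/2},\qquad p\geq0.
\end{equation}
The first lemma is standard.

\begin{lemma}\label{spectral}
Fix $x'\in\X$. There are $t_0\in(0,1]$, $b\in\mathbb C$ and, for $\abs t\leq t_0$, numbers $\lambda_t$ and functions $h_t$ on $\X$ such that, for $A\geq1$, $\abs t\leq A$ and $n\geq0$,
\begin{equation}\label{gap}
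\abs{\frac{\bP_t^n(x,x')}{\nu(x')}-\one_{\{\abs t\leq t_0\}}\lambda_t^nh_t(x)}\leq c_Ae^{-n/c_A}.
\end{equation}
Moreover, for $\abs t\leq t_0$ and $n\geq0$,
\begin{gather}
h_t=1+it(\Theta+b)+O(t^2),\qquad\lambda_t=1-\sigma^2t^2/2+O(\abs t^3),\label{taylor}\\
\lambda_t^n=e^{-n\sigma^2t^2/2}+O(\abs t\rho_n(t)).\label{power}
\end{gather}
\end{lemma}

\begin{proof}
A simple eigenvalue of a matrix and its spectral projection vary analytically under small analytic perturbations of the matrix \cite[Chapter II, \S1]{Kato}. Let $\lambda_t$ and $\Pi_t$ be those issued from the eigenvalue $1$ of $\bP$, and put $h_t=\Pi_t(\cdot,x')/\nu(x')$. Then $h_0=1$ and $\bP(e^{itf}h_t)=\lambda_th_t$. Integration against $\nu$ gives
\begin{equation}\label{eigen}
(\lambda_t-1)\,\nu(h_t)=\nu\big((e^{itf}-1)h_t\big).
\end{equation}
By \ref{M2} the right side is $O(t^2)$, so $\lambda_0'=0$. Differentiating the eigenvalue equation at $0$, we get $h_0'-\bP h_0'=i\bP f=i(\Theta-\bP\Theta)$. Thus $h_0'-i\Theta$ is $\bP$-invariant, hence constant, which proves the expansion of $h_t$. Inserting it into \eqref{eigen} gives that of $\lambda_t$.

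Choose $t_0$ so small that, for $\abs t\leq t_0$, we have $\abs{\lambda_t}\leq e^{-\sigma^2t^2/4}$ and $\bP_t-\lambda_t\Pi_t$ has spectral radius less than $1$. Then \eqref{power} follows from
\[
\big|\lambda_t^n-e^{-n\sigma^2t^2/2}\big|\leq cn\abs t^3e^{-(n-1)\sigma^2t^2/4}\leq c\abs t\rho_n(t).
\]

For $t\neq0$ the spectral radius of $\bP_t$ is also less than $1$. Otherwise, as $\bP_t$ does not increase the supremum norm, $\bP_th=e^{i\alpha}h$ for some $h\neq0$ and $\alpha\in\R$. Then $\abs h\leq\bP\abs h$. Both sides have the same $\nu$-integral, so they are equal and $\abs h$ is constant. Equality in the triangle inequality now gives $e^{itf(x_1)}h(x_1)=e^{i\alpha}h(x_0)$ whenever $\bP(x_0,x_1)>0$. Multiplying along cycles contradicts \ref{M3}, with $\theta=\alpha/t$ and $\beta=2\pi/t$.

On a compact set of matrices of spectral radius less than $1$, the powers decay geometrically, at a uniform rate. Apply this to $\bP_t$ for $t_0\leq\abs t\leq A$, and to $\bP_t-\lambda_t\Pi_t$ for $\abs t\leq t_0$. Since $(\bP_t-\lambda_t\Pi_t)^n=\bP_t^n-\lambda_t^n\Pi_t$ for $n\geq1$, we obtain \eqref{gap}, the case $n=0$ being trivial.
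\end{proof}

Keep $x'$ fixed, and let $u_n(x,y)$ and $q_n$ be the following functions of $t$:
\[
u_n(x,y)(t)=\frac1{\nu(x')}\,\E_x\left(\sin(tY_n);\,X_n=x'\right),\qquad q_n(t)=te^{-n\sigma^2t^2/2}.
\]
We write $\norm\cdot_A$ for the norm of $L^1([-A,A],\mathrm dt)$, and put $\mathbb B=\X\times[-2\norm f_\infty,0]$.

\begin{lemma}\label{free}
For all $A\geq1$, $n\geq0$, $\zeta\in\mathbb B$ and $(x,y)\in\X\times\R$,
\begin{align}
\norm{u_n(\zeta)}_A&\leq\frac{c_A}{n+1},\label{free1}\\
\norm{u_{n+1}(\zeta)-u_n(\zeta)}_A&\leq\frac{c_A}{(n+1)(n+2)},\label{free2}\\
\norm{u_n(x,y)-u_n(\zeta)-\big(M(x,y)-M(\zeta)\big)q_n}_A&\leq\frac{c_A(1+y^2)}{(n+1)^{3/2}}.\label{free3}
\end{align}
\end{lemma}

\begin{proof}
For $\abs t\leq t_0$ put
\[
H_t(x,y)=e^{ity}h_t(x)=1+it\big(M(x,y)+b\big)+O\big((1+y^2)t^2\big).
\]
By \eqref{gap} and the decay of $q_n$, we may restrict the integrals to $\abs t\leq t_0$ and replace $u_n$ by $\operatorname{Im}(\lambda_t^nH_t)$. This costs $c_Ae^{-n/c_A}$, with an additional factor $1+\abs y$ in \eqref{free3}. By \eqref{taylor} and \eqref{power},
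\begin{align*}
\lambda_t^nH_t(\zeta)&=e^{-n\sigma^2t^2/2}+O\big(\abs t\rho_n(t)\big),\\
(\lambda_t-1)\lambda_t^nH_t(\zeta)&=-\tfrac12\sigma^2t^2e^{-n\sigma^2t^2/2}+O\big(\abs t^3\rho_n(t)\big),\\
\lambda_t^n\big(H_t(x,y)-H_t(\zeta)\big)&=i\big(M(x,y)-M(\zeta)\big)q_n(t)+O\big((1+y^2)t^2\rho_n(t)\big).
\end{align*}
The main terms of the first two lines are real. Take imaginary parts and use \eqref{moments}.
\end{proof}

\section{Auxiliary bounds}\label{sec-aux}

Let $K$ be the probability density on $\R$ proportional to $v^{-4}\sin^4(v/4)$. It is bounded away from zero on $[-1,1]$, it has a finite first moment, and its Fourier transform vanishes outside $[-1,1]$. Put $K_\delta(v)=\delta^{-1}K(v/\delta)$. If $D$ is a finite signed measure and $\widehat D(t)=\int e^{itw}D(\mathrm dw)$, Fourier inversion gives
\begin{equation}\label{inversion}
\sup_{w\in\R}\abs{(D*K_\delta)(w)}\leq\frac1{2\pi}\,\|\widehat D\|_{1/\delta}.
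\end{equation}

\begin{lemma}\label{conc}
For all $\delta\in(0,1]$, $n\geq1$ and every bounded interval $J$,
\[
\mu_n(x',J)\leq\Big(1+\frac{\abs J}\delta\Big)\frac\yy n\Big(c\delta+\frac{c_\delta}{\sqrt n}\Big).
\]
\end{lemma}

\begin{proof}
By subdividing $J$ we may assume $\abs J\leq\delta$. Then $\one_J\leq c\delta K_\delta(w-\cdot)$ for any $w\in J$. Let $k=\lceil n/2\rceil$. Applying \eqref{inversion} to the law of $S_k$, and then Lemma \ref{spectral} and \eqref{moments}, we get
\[
\PP_x(S_k\in J)\leq c\delta\int_{-1/\delta}^{1/\delta}\abs{\E_xe^{itS_k}}\dd t\leq\frac{c\delta}{\sqrt n}+\frac{c_\delta}n.
\]
This bound is uniform in $x$ and in the position of $J$. Use the Markov property at time $n-k$, ignore the killing after that time, and bound $\PP_x(\tau_y>n-k)$ by $c\yy/\sqrt n$.
\end{proof}

\begin{lemma}\label{upper}
For all $z\geq0$, $a>0$ and $n\geq1$,
\[
\PP_x\left(Y_n\in[z,z+a],\,\tau_y>n\right)\leq c\,\frac{(1+a)(1+z+a)\yy}{n^{3/2}},\qquad\PP_x(\tau_y=n)\leq\frac{c\yy}{n^{3/2}}.
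\]
\end{lemma}

\begin{proof}
We may assume $n\geq2$. Apply Lemma \ref{reversal} with $k=\lfloor n/2\rfloor$, $G=1$ and $I=[z,z+a]\setminus\{0\}$. By Lemma \ref{conc} with $\delta=1$, the variable under $\E^*_\nu$ is at most $c(1+a)\yy/n$, and it vanishes when $I_m$ is empty. So \eqref{nonempty} gives the first bound. The second follows, because $\tau_y=n$ implies $\tau_y>n-1$ and $Y_{n-1}\in[0,\norm f_\infty]$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec-A}

\subsection{Control of the sine transform}

Fix $x'\in\X$ and let $s_n(t)=\int\sin(tw)\,\mu_n(x',\mathrm dw)$. The following estimate is the main step of the paper.

\begin{lemma}\label{sine}
For all $A\geq1$ and $n\geq2$,
\[
\norm{s_n-V(x,y)q_n}_A\leq c_A\yy^2\,\frac{\log n}{n^{3/2}}.
\]
\end{lemma}

\begin{proof}
Write $\tau=\tau_y$. If $y\leq-\norm f_\infty$, then $\tau=1$, and both $s_n$ and $V(x,y)$ vanish. Otherwise $1+y^2\leq c\yy^2$, and the exit point $\zeta=(X_\tau,Y_\tau)$ lies in $\mathbb B$. By the Markov property at time $\tau$,
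\[
s_n=u_n(x,y)-\E_x\left(u_{n-\tau}(\zeta);\,\tau\leq n\right).
\]
Since $V(x,y)=M(x,y)-\E_xM(\zeta)$ by \eqref{Vformula}, it follows that
\begin{align*}
s_n-V(x,y)q_n={}&\E_x\Big(u_n(x,y)-u_n(\zeta)-\big(M(x,y)-M(\zeta)\big)q_n\Big)\\
&+\E_x\big(u_n(\zeta);\,\tau>n\big)+\sum_{j=1}^n\E_x\big(u_n(\zeta)-u_{n-j}(\zeta);\,\tau=j\big).
\end{align*}
The first term has norm at most $c_A\yy^2n^{-3/2}$ by \eqref{free3}. The second has norm at most $c_A\yy n^{-3/2}$ by \eqref{free1} and \eqref{survival}. For the third, summing \eqref{free2} gives
\[
\norm{u_n(\zeta)-u_{n-j}(\zeta)}_A\leq\frac{c_A\,j}{(n+1)(n-j+1)}.
\]
As $\PP_x(\tau=j)\leq c\yy j^{-3/2}$ by Lemma \ref{upper}, the third term has norm at most
\[
\frac{c_A\yy}n\sum_{j=1}^n\frac1{\sqrt j\,(n-j+1)}\leq c_A\yy\,\frac{\log n}{n^{3/2}},
\]
where the last inequality is obtained by splitting the sum at $n/2$.
\end{proof}

\subsection{Control of intervals}

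For $w\in\R$ let $\gamma_n(w)=\kappa n^{-3/2}we^{-w^2/(2n\sigma^2)}$. This is $-2$ times the derivative of the centred normal density of variance $n\sigma^2$. Hence
\begin{equation}\label{gamma}
\widehat\gamma_n=2iq_n,\qquad\gamma_n(w)=\frac1\pi\int_\R q_n(t)\sin(tw)\dd t,\qquad\abs{\gamma_n}\leq\frac cn,\qquad\abs{\gamma_n'}\leq\frac c{n^{3/2}}.
\end{equation}

\begin{lemma}\label{intervals}
For all $\delta\in(0,1]$, $n\geq2$ and every bounded interval $I\subset[0,\infty)$,
\[
n\abs{\mu_n(x',I)-V(x,y)\int_I\gamma_n(w)\dd w}\leq c\yy\delta+c_\delta(1+\abs I)\yy^2\,\frac{\log n}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Consider the signed measure
\[
D(B)=\mu_n(x',B)-\mu_n(x',-B)-V(x,y)\int_B\gamma_n(w)\dd w.
\]
As $\mu_n(x',-I)=0$, the quantity to be bounded is $n\abs{D(I)}$. We have $\widehat D=2i(s_n-V(x,y)q_n)$, so \eqref{inversion} and Lemma \ref{sine} give
\[
\abs{\int_\R D(I-\delta v)K(v)\dd v}=\abs{\int_I(D*K_\delta)(w)\dd w}\leq c_\delta\abs I\yy^2\,\frac{\log n}{n^{3/2}}.
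\]
Since $V(x,y)\abs{\gamma_n}\leq c\yy/n$, the total variation measure of $D$ obeys the bound of Lemma \ref{conc}. The symmetric difference of $I$ and $I-\delta v$ is covered by two intervals of length $\delta\abs v$. Thus
\[
\abs{D(I)-D(I-\delta v)}\leq(1+\abs v)\frac\yy n\Big(c\delta+\frac{c_\delta}{\sqrt n}\Big).
\]
Integrate this against $K(v)\dd v$ and add the two estimates.
\end{proof}

\subsection{End of the proof}

Take $I=[z,z+a]$ in Lemma \ref{intervals}. By \eqref{gamma},
\[
\int_I\gamma_n(w)\dd w=a\gamma_n(z)+O\Big(\frac{a^2}{n^{3/2}}\Big),\qquad\text{where}\quad\gamma_n(z)=\frac2{\sqrt{2\pi}\sigma^2n}\,\varphi_+\Big(\frac z{\sigma\sqrt n}\Big).
\]
Recall that $V(x,y)\leq c\yy$. Multiplying by $\psi(x')\nu(x')$ and summing over $x'$ proves Theorem \ref{thmA}. \qed

\section{Proof of Theorem \ref{thmB}}\label{sec-B}

The second point of the theorem follows from Lemma \ref{upper}. The first point is the case $r=1$ of the next lemma.

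\begin{lemma}\label{limit}
For any $r\geq1$, $G:\X^r\to\R$ and any bounded interval $I\subset[0,\infty)$,
\begin{multline*}
\lim_{n\to\infty}n^{3/2}\,\E_x\left(G(X_n,\dots,X_{n-r+1});\,Y_n\in I,\,\tau_y>n\right)\\
=\kappa V(x,y)\int_I\E_\nu^*\left(G(X_1^*,\dots,X_r^*)V^*(X_r^*,z+S_r^*);\,\tau_z^*>r\right)\dd z.
\end{multline*}
\end{lemma}

\begin{proof}
We may assume $0\notin I$. Let $E_n$ be the expectation on the left, with $n$ large, and put $k=\lfloor n/2\rfloor$, $m=n-k$, $j=m-r$. Since $\delta$ is arbitrary in Lemma \ref{intervals},
\[
\mu_k(x',J)=V(x,y)\int_J\gamma_k(w)\dd w+o(1/n),
\]
uniformly over $x'$ and over the intervals $J\subset(0,\infty)$ with $\abs J\leq\abs I$. Insert this into Lemma \ref{reversal}, with $J=S_m^*+I_m$. The error is present only when $I_m\neq\emptyset$, so \eqref{nonempty} and Fubini's theorem give
\begin{equation}\label{En}
E_n=V(x,y)\int_I\E_\nu^*\left(G(X_1^*,\dots,X_r^*)\,\gamma_k(z+S_m^*);\,\tau_z^*>m\right)\dd z+o(n^{-3/2}).
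\end{equation}

For $(x^*,w)\in\X\times\R$, let $s_j^*(t)=\E^*_{x^*}(\sin(t(w+S_j^*));\,\tau_w^*>j)$ and $\Delta=s_j^*-V^*(x^*,w)q_j$. Lemma \ref{sine} for the dual walk, averaged over the final state with weights $\nu$, gives $\int_{-1}^1\abs\Delta\leq c\langle w\rangle^2n^{-3/2}\log n$. We also have $\abs{q_k}\leq c/\sqrt n$ and $\abs\Delta\leq c\langle w\rangle$ on $\R$, and $\int_{\abs t>1}\abs{q_k}$ is exponentially small in $n$. Hence $\int_\R\abs{q_k\Delta}\leq c\langle w\rangle^2n^{-2}\log n$. Since $\frac1\pi\int_\R q_kq_j=\kappa(k+j)^{-3/2}$, the second formula of \eqref{gamma} yields
\[
\E_{x^*}^*\left(\gamma_k(w+S_j^*);\,\tau_w^*>j\right)=\frac1\pi\int_\R q_k(t)s_j^*(t)\dd t=\frac{\kappa V^*(x^*,w)}{(n-r)^{3/2}}+O\Big(\langle w\rangle^2\,\frac{\log n}{n^2}\Big).
\]
In \eqref{En}, use the Markov property at time $r$ and apply this formula with $(x^*,w)=(X_r^*,z+S_r^*)$. As $z+S_r^*$ stays in a bounded set, the lemma follows.
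\end{proof}

\section{Proof of Theorems \ref{thmC} and \ref{thmD}}\label{sec-CD}

Both theorems follow from Lemma \ref{limit}. The truncation in the first proof and the final computation in the second are as in \cite{GLL}.

\subsection{Proof of Theorem \ref{thmC}}

Suppose first that $g$ is the product of a function on $\X^{l+m}$ and the indicator of a bounded interval. Condition on $(X_1,\dots,X_l)$, which takes finitely many values. The claimed formula then follows from Lemma \ref{limit}, with $r=m$ and starting point $(X_l,Y_l)$. By linearity it holds for finite sums of such products, which we call step functions.

Now let $g$ be as in the theorem. Given $R\geq1$ and $\eta>0$, choose a step function $g_0$ which vanishes for $z>R$ and satisfies $\abs{g-g_0}\leq\eta$ for $z\leq R$. The expression under the limit and the claimed limit are both integrals of $g$ against positive measures. By Lemma \ref{upper} and the bound $V^*(\cdot,w)\leq c\langle w\rangle$, these measures give mass at most $C(1+j)$ to $\{j\leq z\leq j+1\}$, with $C$ independent of $n$ and $j\geq0$. Replacing $g$ by $g_0$ therefore changes each integral by at most $C'(\eta R^2+R^{-\varepsilon})$, with $C'$ independent of $n$, $\eta$ and $R$. Let $n\to\infty$, then $\eta\to0$, then $R\to\infty$. \qed

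\subsection{Proof of Theorem \ref{thmD}}

Decomposing according to the value of $X_{n+1}$, we have
\[
\PP_x(\tau_y=n+1)=\sum_{x':\,f(x')<0}\E_x\left(\bP(X_n,x');\,Y_n\in[0,-f(x')],\,\tau_y>n\right).
\]
Apply Theorem \ref{thmB} to each term, with $\psi=\bP(\cdot,x')$. The relation $\nu(x_1)\bP(x_1,x')=\nu(x')\bP^*(x',x_1)$ and the dual form of \eqref{harmonic} show that
\[
\E_\nu^*\left(\bP(X_1^*,x')V^*(X_1^*,z+S_1^*);\,\tau_z^*>1\right)=\nu(x')V^*(x',z).
\]
Hence $n^{3/2}\PP_x(\tau_y=n+1)$ converges to
\[
\kappa V(x,y)\int_0^\infty\sum_{x'\in\X}\nu(x')V^*(x',z)\one_{\{-f(x')\geq z\}}\dd z.
\]
This is the stated limit, because under $\PP^*_\nu$ the state $X_1^*$ has law $\nu$ and $S_1^*=-f(X_1^*)$. \qed

\section{Appendix}\label{sec-app}

We prove Proposition \ref{prelim}, using nothing from Sections \ref{sec-dual}--\ref{sec-CD}. Write $M_n=M(X_n,Y_n)$.

\subsection{The variance}

The increment $M_{n+1}-M_n=(f+\Theta)(X_{n+1})-\Theta(X_n)$ has conditional variance $\Gamma(X_n)$, where $\Gamma=\bP\big((f+\Theta)^2\big)-\Theta^2$. By invariance, $\nu(\Gamma)=\sigma^2$. If $\sigma^2=0$, then $\Gamma=0$, so $f(x')=\Theta(x)-\Theta(x')$ whenever $\bP(x,x')>0$. The sum of $f$ over every cycle is then zero, contrary to \ref{M3}.

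\subsection{The survival bound}

The probability in \eqref{survival} is non-decreasing in $y$ and at most $1$, so we may assume $0\leq y\leq\sqrt n$. Put
\[
T=\min\big(n,\ \inf\{k\geq1:Y_k\notin(0,\sqrt n]\}\big),\qquad N_k=M_k+\norm f_\infty+\norm\Theta_\infty.
\]
Then $\max(Y_T,0)\leq N_T\leq c\sqrt n$ and $\E_xN_T=N_0\leq c\yy$. With $\Theta_2=\sum_{k\geq0}\bP^k(\Gamma-\sigma^2)$, the sequence $N_k^2-\sigma^2k+\Theta_2(X_k)$ is also a martingale. By optional stopping,
\[
\sigma^2\,\E_xT\leq\E_xN_T^2+c\leq c\sqrt n\,\E_xN_T+c\leq c\yy\sqrt n.
\]
If $\tau_y>n$, then $T=n$ or $Y_T>\sqrt n$. Markov's inequality therefore gives
\[
\PP_x(\tau_y>n)\leq\frac{\E_xT}n+\frac{\E_xN_T}{\sqrt n}\leq\frac{c\yy}{\sqrt n}.
\]

\subsection{The harmonic function}

By \eqref{survival}, $\tau_y$ is finite almost surely. Also $\min(y,0)-\norm f_\infty\leq Y_{\tau_y}\leq0$. Optional stopping gives
\[
\E_x(M_n;\,\tau_y>n)=M(x,y)-\E_x(M_{\tau_y};\,\tau_y\leq n).
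\]
Let $n\to\infty$. Since $M_n-Y_n$ is bounded, the limit $V(x,y)\geq0$ exists and is given by \eqref{Vformula}. In particular $V(x,y)\leq y-\min(y,0)+c\leq c\yy$. Conditioning $\E_x(Y_{n+1};\,\tau_y>n+1)$ on $X_1$ and letting $n\to\infty$ proves \eqref{harmonic}.

Finally, the function used in \cite{GLL} is a solution $W$ of \eqref{harmonic} such that $\abs{W(x,y)-y}\leq\delta y+c_\delta$ for all $y>0$ and $\delta\in(0,1)$. For any such $W$, iterating \eqref{harmonic} gives
\[
\abs{W(x,y)-\E_x(Y_n;\,\tau_y>n)}\leq\delta\,\E_x(Y_n;\,\tau_y>n)+c_\delta\,\PP_x(\tau_y>n).
\]
Letting $n\to\infty$ and then $\delta\to0$, we find $W=V$. \qed

\end{document}
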